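\documentclass[aps,pra,onecolumn,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Extended Ensembles of Finite Range and the Entropy Cost of Spontaneous
Symmetry Breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xiao's extended ensemble theory represents an ordered phase as a unitary
transform of the symmetric Gibbs state, chosen without any external field by
minimizing an entropy functional. In this paper we study that minimum for
quantum lattice systems, with no mean-field approximation. In its original
form the principle never favors a broken symmetry. In the absence of latent
heat, it gives the correct order parameters once the range $R$ of the unitary
is sent to infinity after the volume. Our main result is the exact law of this
limit when a finite symmetry is broken. In $d$ dimensions, the least entropy
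per site at order parameter $m$ exceeds the Gibbs value by
$[\Phi(m)+o(1)]/(2R)^d$, where $\Phi$ is an explicit piecewise linear
function. Choosing one of $q$ phases thus costs the work $k_BT\ln q$ per light
cone. The lower bound holds for every unitary of range $R$, and it is attained
with no ancilla and no external bath. We prove the law under three hypotheses
on the pure phases. We verify them at all $T<T_c$ for the Ising model in every
dimension $d\ge2$ and for the planar Potts models, and at low temperature for
all sufficiently small symmetric quantum perturbations of the Ising and Potts
models.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Problem of the Extended Ensemble Theory}

A Gibbs state inherits every symmetry of its Hamiltonian, and it is an old
question how an ordered phase can be obtained from it. Take the Ising
ferromagnet on a periodic lattice,
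\begin{equation}
H=-J\sum_{\langle xy\rangle}s_xs_y . \label{Ising}
\end{equation}
Its density operator $\rho=e^{-\beta H}/\Tr e^{-\beta H}$ is invariant under
the reversal of all spins, so that $\Tr(s_x\rho)=0$ at every temperature and
volume. There are two established remedies. The first adds a small field and
removes it after the thermodynamic limit, which is how Yang \cite{Yang}
obtained the spontaneous magnetization $m^*$. The second decomposes the
infinite-volume state into pure phases \cite{BR}. For ground states, one can
also break the symmetry by applying powers of the order operator \cite{KT}.

Xiao \cite{Xiao} proposed another mechanism. The state is replaced by
$U\rho U^\dagger$, where $U=e^{iD}$ and the ``phase-transition operator'' $D$
depends on the order parameter. The system is supposed to choose the $U$ that
minimizes
\begin{equation}
S(U)=-\Tr\big(U\rho U^\dagger\ln\rho\big).
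\end{equation}
Following Ref.~\cite{Xiao}, we call this functional the entropy. It was
evaluated there exactly for free systems, and by mean-field approximations for
interacting ones.

The von Neumann entropy is unitarily invariant. Hence, exactly,
\begin{equation}
\Delta S(U):=S(U)-S(1)=\beta\Tr\big[(U\rho U^\dagger-\rho)H\big]
=S(U\rho U^\dagger\|\rho)\ge0, \label{passive}
\end{equation}
where $S(\cdot\|\cdot)$ is the relative entropy. This is the well-known
passivity of Gibbs states \cite{PW}. It shows that $U=1$ is an absolute
minimum for every finite system at every temperature. The instability of the
normal phase found for the BCS model in Ref.~\cite{Xiao} must therefore come
from the approximations made there.

There remains a problem in the spirit of Landau's theory: fix the order
parameter and find the least entropy. The answer depends on the distance $R$
over which $U$ can carry information. For the model (\ref{Ising}) on $N$
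sites, with $d\ge2$, $T<T_c$ and $0\le m<m^*$, we shall prove that
\begin{equation}
\inf\Big\{\frac{\Delta S(U)}{N}:\ U\text{ has range }R\text{ and gives
magnetization}>m\Big\}=\frac{(m/m^*)\ln2+o(1)}{(2R)^d} \label{IsingLaw}
\end{equation}
as $N\to\infty$ and then $R\to\infty$. For $m>m^*$ the left side stays bounded
away from zero. In this way the functional of Ref.~\cite{Xiao} does determine
the exact $m^*$ without a field.

\subsection{Landauer's Principle}

By Eq.~(\ref{passive}), $k_BT\Delta S$ is the work done on the system, and the
constant $\ln2$ is that of Landauer's principle \cite{Landauer}. That
principle has rigorous forms for a memory coupled to a reservoir
\cite{RW,JP}. Its connection with the choice of a phase is due to Parrondo and
coworkers \cite{Parrondo}. When the whole sample can be controlled at once,
they find a cost of order $k_BT$ in total.

The closest earlier results concern modular control. Boyd, Mandal and
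Crutchfield \cite{BMC} showed that a controller confined to one part of a
system pays for the correlations it destroys; see also Ref.~\cite{LC}.
Churilov \cite{Churilov} computed the cost of erasing a redundant record block
by block, which is one Landauer unit per block. He lists systems with
Lieb--Robinson cones among the open directions. In these works the partition
is fixed, the blocks do not communicate, and heat baths are supplied from
outside.

For lattice systems, Refs.~\cite{Faist,Chiba} establish thermodynamic laws at
the level of densities, where the coexisting phases are all equivalent.
Ref.~\cite{Xun} uses the information that distant regions share about the
order to rule out certain local channels. These results do not give the size
of the cost in Eq.~(\ref{IsingLaw}).

Our problem differs from the modular one in three respects. First, light cones
overlap, so the lower bound cannot rely on a partition. Second, the regions
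interact. One wrongly aligned region of size $R$ costs an energy of order
$R^{d-1}$, far above the quantity to be computed. Third, the system is closed,
and must provide both the memory and the bath itself.

\section{The Extended Ensemble Theory of Finite Range \label{theory}}

Each site of $\Z^d$ carries a copy of one finite-dimensional Hilbert space.
Let $h$ be a local observable, $h_x$ its translates, and $H=\sum_xh_x$ on the
torus of $N=L^d$ sites. We fix $0<\beta<\infty$ and write $\rho_L(X)$ for the
Gibbs average. Distances are measured in the maximum norm, and
$O(r^{-\infty})$ denotes a quantity that decays faster than every power of
$r$.

A unitary $U$ has \emph{range} $R$ if $UXU^\dagger$ is always supported within
distance $R$ of the support of $X$. Such unitaries are also called quantum
cellular automata \cite{SW}. They include all circuits with $R$ layers of
nearest-neighbor gates, and they need not be translation invariant. Let $A$ be
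a local observable with finitely many components, and put
\begin{equation}
m(U)=\frac1N\sum_x\rho_L(U^\dagger A_xU).
\end{equation}
For an open convex set $\mathcal O$ of values of the order parameter, define
\begin{equation}
s_R(\mathcal O)=\lim_{L\to\infty}\inf\big\{\Delta S(U)/N:\ U\text{ has range
}R,\ m(U)\in\mathcal O\big\}.
\end{equation}
The limit may be read as the lower or the upper limit. All our statements hold
for both.

An \emph{equilibrium state} is a translation-invariant state of the infinite
system that minimizes the free energy density. These are exactly the
translation-invariant KMS states. They form a face of the set of invariant
states and include all limit points of $\rho_L$ \cite[Sec.~6.2]{BR}. Let
$\mathcal M$ be the set of values that they give to $A$.

\medskip\noindent\textbf{Proposition 1.} \emph{(a) If the closure of
$\mathcal O$ misses $\mathcal M$, then $\inf_Rs_R(\mathcal O)>0$.}

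\emph{(b) If $\mathcal O$ meets $\mathcal M$, and all equilibrium states have
the same energy density, then $s_R(\mathcal O)\to0$ as $R\to\infty$.}

\emph{(c) Let $U=e^{iD}$, where $D$ is the sum of the translates of a fixed
local observable. Then either $\liminf_L\Delta S(U)/N>0$ or
$\|U\rho_LU^\dagger-\rho_L\|_1\to0$.}

\medskip
Thus a fixed local phase-transition operator cannot break a symmetry even at
zero entropy \emph{density}, whereas a growing range selects exactly the
equilibrium values. This holds for discrete and continuous symmetries alike.
The finer law rests on three hypotheses.

(1). A finite group $G$ acts on every site by the same unitary representation
$u_g$ and leaves $h$ invariant. It permutes transitively $q\ge2$ equilibrium
states $\omega_0,\dots,\omega_{q-1}$, and $\rho_L$ converges on local
observables to $\bar\omega=q^{-1}\sum_a\omega_a$. Each $\omega_a$ clusters:
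for local $X$, the difference $\omega_a(XY)-\omega_a(X)\omega_a(Y)$ tends to
zero with the distance between the supports, uniformly in $\|Y\|\le1$.

(2). The phase can be read locally. A cube of side $r$ carries orthogonal
projections $P_a$ with $\sum_aP_a=1$ and
\begin{equation}
\epsilon_r:=\max_a\,[1-\omega_a(P_a)]=O(r^{-\infty}).
\end{equation}

(3). Distant cubes are correlated only through the phase. Fix $\kappa>0$ and
$K>1$. Place $n=\lfloor L/\ell'\rfloor^d$ cubes $B_i$ of side $\ell$ on a grid
of spacing $\ell'=\lceil(1+\kappa)\ell\rceil$. There is a function
$\varepsilon(\ell)\to0$ such that, for $L$ large enough in terms of $\ell$,
\begin{equation}
\rho_L\Big(\prod_iF_i\Big)\le
e^{n\varepsilon(\ell)}\prod_i\max_a\omega_a(F_i) \label{mix}
\end{equation}
for all operators $F_i$ supported in $B_i$ with $K^{-1}\le F_i\le K$.

Put $m_b=\omega_b(A)$, and let $\mathcal P$ be the convex hull of these
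points. For a map $f$ of $\{0,\dots,q-1\}$ into itself, let $n_b$ be the
number of preimages of $b$, and set
\begin{equation}
m(f)=\frac1q\sum_bn_bm_b,\qquad c(f)=\frac1q\sum_bn_b\ln n_b .
\end{equation}
Here $c(f)$ is the Shannon conditional entropy $\mathsf H(a|f(a))$ for uniform
$a$. For $m\in\mathcal P$ define
\begin{equation}
\Phi(m)=\min\Big\{\sum_f\lambda_fc(f):\ \lambda_f\ge0,\ \sum_f\lambda_f=1,\
\sum_f\lambda_fm(f)=m\Big\}. \label{Phi}
\end{equation}
This function is convex, continuous, piecewise linear and at most $\ln q$. It
vanishes only at the symmetric value $\bar\omega(A)$.

\medskip\noindent\textbf{Theorem 2.} \emph{Under hypotheses (1)--(3), every
open convex set $\mathcal O$ that meets $\mathcal P$ satisfies}
\begin{equation}
\lim_{R\to\infty}(2R)^d\,s_R(\mathcal O)=\inf_{\mathcal O\cap\mathcal P}\Phi .
\label{main}
\end{equation}
\emph{The upper bound needs only (1) and (2).}

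\medskip\noindent\textbf{Theorem 3.} \emph{Hypotheses (1)--(3) hold for}

\emph{(a) the Ising model with $d\ge2$, and the $q$-state Potts model with
$d=2$, at every $T<T_c$;}

\emph{(b) the Ising or Potts model with $d\ge2$, at any sufficiently low
temperature, perturbed by $\sum_xv_x$. Here $v$ is any local observable
invariant under cyclic shifts of the colors, with norm below a positive
threshold that depends on the model, on $\beta$ and on the support of $v$.}

\medskip
For $q=2$ and $m_b=\pm m^*$, the two bijections have $m(f)=c(f)=0$, and the
two constant maps have $m(f)=\pm m^*$ and $c(f)=\ln2$. Hence
$\Phi(m)=(|m|/m^*)\ln2$, which gives Eq.~(\ref{IsingLaw}). The statement for
$m>m^*$ is Proposition 1(a), since $\mathcal M=[-m^*,m^*]$ for the Ising
model. Part (b) of Theorem 3 includes the Ising model in a weak transverse
field and the strongly anisotropic Heisenberg ferromagnet.

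\section{The Principle of Least Entropy}

We first prove Proposition 1. The tools are standard: typical subspaces, as in
Ref.~\cite{Faist}, and the fact that a KMS state determines its dynamics, as
in Ref.~\cite{JPT}.

(a) Suppose that $\Delta S(U)/N\to0$ along a sequence of tori, with no
restriction on $U$. Average $U\rho_LU^\dagger$ over translations and take a
limit point $\sigma$. Its energy density is the limit of that of $\rho_L$. By
concavity and subadditivity of the von Neumann entropy, its entropy density is
at least the limit of that of $\rho_L$. So $\sigma$ is an equilibrium state,
and $m(U)\to\sigma(A)\in\mathcal M$ along a subsequence.

(b) Let $e_0$ and $s_0$ be the common energy and entropy densities of the
equilibrium states. Let $\sigma$ be one of them with
$\sigma(A)\in\mathcal O$. If $\sigma$ is the trace, it is the only equilibrium
state and $U=1$ will do.

Otherwise mix $\sigma$ with a small weight of the trace. This raises the
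entropy density above $s_0+2\gamma$ for some $\gamma>0$. Restrict the mixture
to a large dyadic cube, and take the tensor product of such restrictions over
a much larger dyadic cube $C$. By the law of large numbers, at least
$e^{|C|(s_0+2\gamma)}$ of its product eigenvectors have mean energy and order
parameter per site close to $e_0$ and $\sigma(A)$. Call these vectors the
targets.

In every equilibrium state, the mean square deviation of
$|C|^{-1}\sum_{x\in C}h_x$ from $e_0$ decreases to zero along dyadic cubes,
because all ergodic components have energy density $e_0$. The convergence is
uniform by Dini's theorem. For large $C$ and then large $L$, almost all the
weight of $\rho_L$ on $C$ therefore lies in the subspace
$H_C\le|C|(e_0+\gamma/\beta)$, where $H_C$ is the Hamiltonian of the cube. The
dimension of this subspace is at most
\begin{equation}
e^{|C|(\beta e_0+\gamma)}\Tr e^{-\beta H_C}=e^{|C|(s_0+\gamma+o(1))}.
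\end{equation}
Choose a unitary on $C$ that sends the leading eigenvectors of the restriction
of $\rho_L$ to the targets, and apply it in every cube of a tiling. Its range
does not depend on $L$. It has $m(U)\in\mathcal O$, and it changes the energy
density as little as we wish.

(c) By the Lieb--Robinson bound \cite{LR}, $X\mapsto UXU^\dagger$ converges to
an automorphism $\alpha$ with exponentially decaying tails. Suppose that
$\Delta S/N\to0$ along a subsequence on which $\rho_L\to\omega$. If $\tau_t$
is the dynamics of $H$, then $\omega\circ\alpha^{-1}$ is a KMS state of
$\alpha\tau_t\alpha^{-1}$. By the proof of (a), it is also a KMS state of
$\tau_t$. The quasi-local algebra is simple, so the uniqueness of the modular
group \cite[Sec.~5.3]{BR} gives $\alpha\tau_t\alpha^{-1}=\tau_t$.

Differentiating, we find $\sum_x[\alpha(h_x)-h_x,X]=0$ for every one-site
operator $X$. On every torus the Lieb--Robinson bound then gives
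$\|[UHU^\dagger-H,X]\|\le Ce^{-cL}\|X\|$. Average over one-site unitaries, one
site at a time. Since $UHU^\dagger-H$ is traceless, its norm is at most
$CNe^{-cL}$. Hence $\Delta S\to0$, and Pinsker's inequality completes the
proof.

\section{Physical Origin of the Entropy Cost}

We now prove the lower bound in Theorem 2. A unitary cannot destroy the
information about the initial phase, and it cannot move that information
farther than $R$. Every cube of side slightly above $2R$ must therefore keep a
record of the initial phase, which the equilibrium state does not contain.

Write $\sigma=U\rho_LU^\dagger$. Monotonicity of the relative entropy under a
measurement of $F$, and the classical Gibbs variational inequality, give
\begin{equation}
\Delta S(U)\ge\sigma(\ln F)-\ln\rho_L(F)\qquad\text{for all }F>0. \label{var}
\end{equation}
Take the grid of hypothesis (3) with $\ell=2R+2r$. In this section $o(1)$
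vanishes, uniformly in $U$, as $L\to\infty$, $R\to\infty$ and $r\to\infty$ in
this order. We may assume that $\Delta S\le n\ln q$, since otherwise the bound
to be proved is immediate.

The cube $B_i$ contains the $R$-neighborhood of a cube $C_i$ of side $r$. It
also contains a second cube $C_i'$ of side $r$, disjoint from that
neighborhood. The projections
\begin{equation}
Q_{i,a}=UP_a(C_i)U^\dagger,\qquad P_{i,b}=P_b(C_i')
\end{equation}
are supported in $B_i$ and all commute. They define random variables $a_i$ and
$b_i$, the initial and the final phase in $B_i$. We write $\E$ for their
expectation in $\sigma$.

\subsection{The Final Phase Determines the Order Parameter}

Let $\bar A_i$ be the average of the $A_x$ supported in $C_i'$, and let $Y_i$
be a component of $\bar A_i-\sum_bm_bP_{i,b}$. It is bounded uniformly in $r$.
Clustering and hypothesis (2) give $\omega_b(Y_i^2)\to0$ as $r\to\infty$, for
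every $b$. Insert $F=\prod_ie^{\pm\lambda Y_i}$ into Eqs.~(\ref{var}) and
(\ref{mix}). The result is
$|n^{-1}\sum_i\sigma(Y_i)|\le\lambda^{-1}\ln q+o(1)$ for each $\lambda>0$.
Therefore
\begin{equation}
\frac1n\sum_i\sigma(\bar A_i)=\frac1n\sum_i\E\,m_{b_i}+o(1). \label{order}
\end{equation}

\subsection{The Record of the Initial Phase}

The $a_i$ have the same joint law as the outcomes of the $P_a(C_i)$ in
$\rho_L$. Collect the cubes $B_i$ into cubic groups of $t^d$, with $t$ fixed,
and discard the vanishing fraction left over. By hypotheses (1) and (2), each
$a_i$ is uniform up to $o(1)$. Moreover, with probability $1-o(1)$, all the
$a_i$ of a given group agree.

Fix $0<\gamma<1$. Put $w_i(a|b)=\omega_b(Q_{i,a})$ and
\begin{equation}
F_i^c=\gamma+\frac{\mathbf 1(a_i=c)}{w_i(c|b_i)+\gamma},\qquad
F=\prod_{\text{groups}}\ \sum_{c=0}^{q-1}\ \prod_{i\in\text{group}}F_i^c .
\end{equation}
In the state $\omega_b$ we have $b_i=b$ except with probability $\epsilon_r$.
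Hence $\omega_b(F_i^c)\le1+\gamma+\epsilon_r/\gamma$. Expand $F$ and apply
Eq.~(\ref{mix}) to each term. This gives
\begin{equation}
n^{-1}\ln\rho_L(F)\le t^{-d}\ln q+\gamma+o(1).
\end{equation}
To bound $\sigma(\ln F)$ from below, keep in each group the term in which $c$
equals the first $a_i$ of the group. Then
\begin{equation}
\frac1n\sigma(\ln F)\ge-\frac1n\sum_i\E\ln\big[w_i(a_i|b_i)+\gamma\big]-o(1)
\ge\frac1n\sum_i\mathsf H(a_i|b_i)-q\gamma-o(1).
\end{equation}
The last step holds because $[w_i(\cdot|b)+\gamma]/(1+q\gamma)$ is a
probability vector. Since $t$ and $\gamma$ are arbitrary, Eq.~(\ref{var})
yields
\begin{equation}
\frac{\Delta S}{n}\ge\frac1n\sum_i\mathsf H(a_i|b_i)-o(1). \label{record}
\end{equation}

Any law of $(a,b)$ with uniform $a$ is a mixture of the laws of $(a,f(a))$.
Conditional entropy is concave in the joint law, so
$\mathsf H(a|b)\ge\Phi(\E\,m_b)$. By uniform continuity this holds for
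$(a_i,b_i)$ up to $o(1)$.

Finally, average Eqs.~(\ref{order}) and (\ref{record}) over all translates of
the grid. The left side of Eq.~(\ref{order}) becomes $m(U)$. Convexity of
$\Phi$ gives
\begin{equation}
\Delta S/n\ge\Phi(\tilde m)-o(1),\qquad\tilde m\in\mathcal P,\quad
\tilde m=m(U)+o(1).
\end{equation}
Because $\mathcal O$ is convex and meets $\mathcal P$, passing to its closure
does not change the infimum of $\Phi$. Also
$(2R)^dn/N\to(1+\kappa)^{-d}$. Letting $\kappa\to0$ proves the lower bound.

\textbf{Remark}: Let $U$ be generated in a time $\tau$ by a time-dependent
interaction of bounded strength and range. Take $R=\lceil v\tau\rceil$, with
$v$ above the Lieb--Robinson velocity. Then $Q_{i,a}$ differs by $o(1)$ from
its conditional expectation onto the $R$-neighborhood of $C_i$. These
conditional expectations form a generalized measurement, and the proof applies
to the distribution of its outcomes. The work per site is therefore at least
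$k_BT[\inf_{\mathcal O\cap\mathcal P}\Phi-o(1)]/(2v\tau)^d$ as
$\tau\to\infty$.

\section{The Optimal Phase-Transition Operator \label{upper}}

We turn to the upper bound. The unitary follows the familiar cycle of a
Maxwell demon \cite{Bennett}: it reads the phase, acts on the reading, and
erases the record. The task is to carry out these steps inside the interacting
system, with an energy error that is small compared with $k_BT$ in a region of
$(2R)^d$ sites.

\subsection{Registers}

A \emph{register} is a cube together with $G$-invariant matrix units $e_{ab}$,
$0\le a,b<q$, supported in it. It reads $a$ on the range of $e_{aa}$, and is
invalid on the range of $1-\sum_ae_{aa}$. A permutation of readings defines a
unitary gate, which we take to be the identity when one of its registers is
invalid.

Every sufficiently large cube, of side $r$, carries a register with
\begin{equation}
\omega_b(e_{00})=1-O(r^{-\infty})\quad\text{for all }b. \label{blank}
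\end{equation}
To see this, take $j$ disjoint subcubes of side $\lfloor r/j\rfloor$. One of
the projections $P_a$ has normalized trace at most $1/q$. Let $P$ be the
product of its copies in the subcubes, and let $e_{00}$ be the projection onto
the span of the ranges of all transforms of $P$ under $G$. It is invariant,
and so satisfies Eq.~(\ref{blank}) by transitivity. Its normalized trace is at
most $|G|q^{-j}$.

Let an irreducible representation with character $\chi$ occur in the cube. Its
multiplicity, divided by the total dimension, is
$|G|^{-1}\sum_g\overline{\chi(g)}(\operatorname{tr}u_g)^{r^d}$, where
$\operatorname{tr}$ is the normalized trace. Each scalar $u_g$ contributes
$\chi(1)\ge1$ to the sum, and the other terms tend to zero. The ratio thus
exceeds $1/(2|G|)$ for large $r$. If $q^{j-1}\ge2|G|^2$, the range of $e_{00}$
is therefore one of $q$ mutually orthogonal equivalent subrepresentations.
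Intertwiners between them provide the $e_{ab}$.

\subsection{Alignment of the Phase}

Fix a map $f$, and choose $g_a\in G$ that carries $\omega_a$ to
$\omega_{f(a)}$. Tile $\Z^d$ by cells of side $\ell$, and group them into
supercells of $k^d$ cells. The same unitary will act in every supercell. We
first fix $k$ and a small $\kappa$, then a large $r_0$, then a small $\eta$,
and finally let $\ell\to\infty$. Implied constants may depend on $k$ and
$\kappa$.

A \emph{probe} is a cube of side $\lfloor\sqrt\ell\rfloor$ with the
projections of hypothesis (2). All probes, registers and bath regions below
are placed at mutual distances of at least $\sqrt\ell$, and within $o(\ell)$
of their nominal positions.

At the center of each cell put a probe and registers $T_0,\dots,T_{j_*}$ of
sides $r_j=2^jr_0$, where $\sqrt\ell\le r_{j_*}<2\sqrt\ell$. Perform three
operations.
\begin{enumerate}
\item If the probe reads $a$, add $a$ modulo $q$ to $T_{j_*}$.
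\item If $T_{j_*}$ reads $a$, apply $g_a$ to every site of the cell. This is
unitary because the $e_{aa}$ are invariant.
\item Swap $T_j$ with $T_{j-1}$, for $j=j_*,\dots,1$ in turn.
\end{enumerate}
The large register makes domain walls improbable. The swaps then bring the
record to a register of fixed size, from which an imperfect erasure can remove
it at little cost.

Suppose that the initial state is $\omega_a$, and put $b=f(a)$. To compute the
energy of one supercell, it suffices to keep that supercell and its neighbors.
Purify $\omega_a$ on this region, and let $\Omega$ be the image of the
purifying vector under $g_a$. Then $\Omega$ purifies $\omega_b$.

By hypothesis (2) and Eq.~(\ref{blank}), the vector after operation 2 is
$\prod_{\text{cells}}e_{a0}(T_{j_*})\Omega+O(\ell^{-\infty})$. A swap sends
$e_{a0}(T_j)e_{00}(T_{j-1})$ to $e_{00}(T_j)e_{a0}(T_{j-1})$. Inserting and
removing the factors $e_{00}$ costs $O(r_{j-1}^{-\infty})$ in norm. When the
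record has reached $T_j$, the vector is thus
\begin{equation}
\prod_{\text{cells}}e_{a0}(T_j)\,\Omega+O(r_j^{-\infty}). \label{aligned}
\end{equation}

\subsection{Erasure of the Records}

The system is now in phase $b$, and the record takes one of $p=n_b$ values.
We first design the erasure with ideal baths, and then find these baths inside
the system.

An ideal bath consists of $M$ thermal oscillators of frequency $\nu$
($\hbar=1$), with mean occupation $\bar n=(e^{\beta\nu}-1)^{-1}$. The shell
with $E$ quanta has dimension $g(E)=\binom{E+M-1}{E}$. Let $I$ be a window
$|E/M-\bar n|\le\zeta$, with $0<\zeta<\bar n$. As $M\to\infty$, its
probability tends to one and $\min_Ig(E)\to\infty$. We use two gates.

The \emph{exchange gate} acts on a register and a bath. In each shell of $I$,
arrange all but fewer than $p$ number states into $p$-tuples, and call the
position in the tuple the digit of the bath. The gate swaps this digit with a
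reading in $\{0,\dots,p-1\}$, and otherwise does nothing. It conserves the
energy of the bath exactly.

The \emph{reset gate} acts on $k^d$ registers and a bath. Let $\mu$ be the
least integer with $e^{\beta\nu\mu}>p^{k^d}$, so that
\begin{equation}
\beta\nu\mu\le k^d\ln p+\beta\nu. \label{heat}
\end{equation}
We have $g(E+1)/g(E)=(E+M)/(E+1)$, which is close to $e^{\beta\nu}$ in a
narrow window. For small $\zeta$ and large $M$ it follows that
$g(E+\mu)\ge p^{k^d}g(E)$ on $I$. The basis states with readings below $p$ and
$E\in I$ can therefore be mapped injectively to states with all readings $0$
and $E+\mu$ quanta. This partial map consists of finite chains along which $E$
increases. Close each chain into a cycle. The resulting permutation never adds
more than $\mu$ quanta, whatever its input.

The excess $\beta\nu$ in Eq.~(\ref{heat}) is the reason for resetting $k^d$
records together. They cannot be brought to one place within the range $R$,
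but their entropy can. Join the center of each cell to the center of the
supercell by a chain of stations $1,\dots,s$, with steps of length at most
$\kappa\ell$. Station $j$ has a bath $\mathcal B_j$ and a register $T^{(j)}$
of side $r_0$, and we put $T^{(0)}=T_0$. Apply four layers of gates.
\begin{enumerate}
\item Relabel the reading of $T_0$ so that $f^{-1}(b)$ becomes
$\{0,\dots,p-1\}$.
\item Exchange $\mathcal B_j$ with $T^{(j)}$, for all $j$ at once.
\item Exchange $\mathcal B_j$ with $T^{(j-1)}$, for all $j$ at once.
\item Reset the $k^d$ terminal registers $T^{(s)}$ with one further bath.
\end{enumerate}
Suppose that $T^{(j)}$ initially reads $0$ for $j\ge1$. Layers 2 and 3 put the
record into $\mathcal B_1$ and move each digit forward by one station. They
leave every register at $0$, except for $T^{(s)}$, which holds the former
digit of $\mathcal B_s$. For large $M$, all registers therefore end at $0$
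with probability at least $1-\eta$. The baths gain at most the energy $\nu\mu$
for every input.

Appendix \ref{osc} provides a frequency $\nu>0$ for which the oscillators can
be replaced by finite regions in finitely many independent copies of
$\omega_b$. The replacement changes the output probabilities and the energy
gain by at most $\eta$, for every input state of the registers. We realize the
copies as distant regions of the lattice near their stations. These are the
\emph{bath regions}. Their number and size do not depend on $\ell$, so
clustering makes them independent as $\ell\to\infty$.

The circuit depends on $b$. We therefore give each gate its own probe, and let
it act as the gate for phase $b$ when the probe reads $b$. In the state at
hand all these probes read $b$, up to $O(\ell^{-\infty})$. With this error we
may use the circuit for phase $b$ in what follows.

\subsection{Energy and Range}

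The initial expectation of each $h_x$ is $\omega_a(h)=\omega_b(h)$. There are
four kinds of terms in a supercell.

(i) A term that touches no register and no bath region is unaffected after
operation 2. Its expectation changes by $O(\ell^{-\infty})$. This includes the
terms on the boundaries of the cells.

(ii) A term that touches $T_j$ with $j\ge1$ is unaffected once the record has
reached $T_{j-1}$. By Eq.~(\ref{aligned}), these terms contribute
$\sum_jr_j^d\,O(r_{j-1}^{-\infty})=O(r_0^{-\infty})$ in total.

(iii) Consider the terms that touch bath regions. Up to $O(\ell^{-\infty})$,
the vector before the erasure is the image of $\Omega$ under a unitary
supported on the registers. By clustering, the neighborhoods of the bath
regions are asymptotically in independent copies of $\omega_b$, and
independent of the registers. These terms gain at most $\nu\mu+\eta+o(1)$.
Since this bound holds for every input, the error in Eq.~(\ref{aligned}) plays
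no role here.

(iv) There remain $O(r_0^d)$ terms that touch registers of side $r_0$. Up to
$O(r_0^{-\infty})$, the input of the erasure is $\Omega$ multiplied by
$e_{a0}$ for each $T_0$ and by $e_{00}$ for each of the other registers of
this size. The circuit acts on registers only through their matrix units. The
component of the output in which they all read $0$ is therefore $Y\Pi\Omega$,
where $\Pi$ is the product of their $e_{00}$ and $Y$ acts on the bath regions.
The remainder has squared norm at most $2\eta+o(1)$. By clustering and
Eq.~(\ref{blank}), each of these terms changes by
$O(r_0^{-\infty})+O(\sqrt\eta)+o(1)$.

Add the four contributions and average over $a$. Since
$q^{-1}\sum_a\ln n_{f(a)}=c(f)$, the energy gain per cell in the state
$\bar\omega$, multiplied by $\beta$, is at most
\begin{equation}
c(f)+\beta\nu k^{-d}+O(r_0^{-\infty})+O(r_0^d\sqrt\eta)+o(1).
\end{equation}
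Our order of choosing the parameters makes the excess over $c(f)$ arbitrarily
small. All but a vanishing fraction of the $A_x$ are of kind (i), so the order
parameter is $m(f)+o(1)$.

Operation 2 spreads an operator on $T_{j_*}$ over its cell, and adds only
$T_{j_*}$ to the support of any other one-site operator. Its range is
$\ell/2+o(\ell)$. Layer 3 has range at most $\kappa\ell+o(\ell)$, and the
other steps together have range $o(\ell)$. The total is at most $R$ if
$\ell=\lfloor2R/(1+4\kappa)\rfloor$ and $R$ is large.

Given $m\in\mathcal O\cap\mathcal P$, take optimal weights $\lambda_f$ in
Eq.~(\ref{Phi}). Cut the torus into slabs with these volume fractions, and
fill each slab with the supercells for its map $f$. The seams contain
$O(L^{d-1})$ sites. Elsewhere only finitely many different local observables
occur, up to translation, so $\rho_L$ may be replaced by $\bar\omega$ as
$L\to\infty$. We obtain $m(U)\in\mathcal O$ for large $R$, and
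\begin{equation}
\limsup_{R\to\infty}\,(2R)^ds_R(\mathcal O)\le(1+4\kappa)^d\,\Phi(m).
\end{equation}
Letting $\kappa\to0$ completes the proof of Theorem 2.

\section{Application to the Ising and Potts Models \label{potts}}

The Potts Hamiltonian is the diagonal operator
\begin{equation}
H_0=2J\sum_{\langle xy\rangle}\big[1-\delta(s_x,s_y)\big],\qquad s_x\in\Z_q .
\end{equation}
For $q=2$ it is the Ising model, up to a constant. We take $G=\Z_q$, and let
$\omega_a$ be the state with boundary color $a$.

One observation serves here and in the next section. Let the $F_i$ in
Eq.~(\ref{mix}) be translates of $e^{tY}$, with $Y$ a local observable.
Jensen's inequality gives
$t\rho_L(Y)\le\varepsilon(\ell)+\max_a\ln\omega_a(e^{tY})$. Let
$L,\ell\to\infty$ and then $t\downarrow0$. Every limit point $\omega$ of
$\rho_L$ thus obeys $\omega(Y)\le\max_a\omega_a(Y)$ for all $Y$, and so is a
mixture of the $\omega_a$. By symmetry it is $\bar\omega$. Its components
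$\omega_a$ are then equilibrium states. It is therefore enough to check
clustering and hypotheses (2) and (3).

The Potts states $\omega_a$ cluster because they are extremal Gibbs measures
\cite{GHM}. For the rest we use the random-cluster representation
\cite{Grimmett}. Given the open bonds, the clusters receive independent
uniform colors, except that in $\omega_a$ the infinite cluster has color $a$.

Let $\phi$ be the wired bond measure in infinite volume, and let $\phi_k^1$
and $\phi_k^0$ be the wired and free measures on $\Lambda_k=[-k,k]^d$. A
translate of $\Lambda_k$ is \emph{good} if it has a cluster that touches all
its faces and contains all its open paths of diameter at least $k$. In the
cases of Theorem 3(a),
\begin{equation}
\phi(\Lambda_k\text{ is not good})=O(k^{-\infty}),\qquad
\phi_k^1(e\text{ open})-\phi_k^0(e\text{ open})=O(k^{-\infty}), \label{FK}
\end{equation}
for each bond $e$ at the origin. For $q=2$ and $d\ge3$, the first estimate is
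due to Pisztora and Bodineau \cite{PB}, and is stated as Eq.~(3.1) of
Ref.~\cite{DGR}. The second is Proposition 1.5 of Ref.~\cite{DGR}. For $d=2$
the dual model is subcritical \cite{BD}, so its connection probabilities decay
exponentially even with wired boundary conditions \cite{DRT}. Planar duality
then gives both estimates.

We need two consequences. First, consider a box of side $O(k^2)$ and condition
on all bonds farther than $2k$ from it. The law of the bonds in the box is
then within $O(k^{-\infty})$ of $\phi$ in total variation. This follows from
the monotone coupling between free and wired boundary conditions and a sum
over the bonds of the box.

Second, call a cluster \emph{large} if its diameter is at least $k$. If all
translates of $\Lambda_k$ in a box are good, their crossing clusters are
joined, and the box has exactly one large cluster. Applying Eq.~(\ref{FK}) to
all $\Lambda_j$ with $j\ge k$ shows also that a site lies in a large finite
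cluster with $\phi$-probability $O(k^{-\infty})$.

For hypothesis (2), take $k=\lfloor\sqrt r\rfloor$, and choose about $k/10$
sites of the cube at mutual distances above $5k$. By the two consequences,
their colors in $\omega_a$ are independent up to an error $O(r^{-\infty})$.
Color $a$ is strictly the most probable. A plurality vote therefore errs with
probability $O(r^{-\infty})$.

For hypothesis (3), take $k=\lfloor\sqrt\ell\rfloor$. Since the states are
diagonal, we may replace each $F_i$ by its diagonal part. Call $i$ bad if some
translate of $\Lambda_k$ in the $2\ell'$-neighborhood of $B_i$ is not good,
and let $Z$ be the set of bad indices. Given the bonds farther than $3\ell'$
from $B_i$, the index $i$ is bad with probability $O(\ell^{-\infty})$. Every
set of indices contains a fixed fraction whose cubes are more than $6\ell'$
apart. For fixed $\delta>0$ and large $\ell$, we get
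\begin{equation}
\operatorname{Prob}(|Z|>\delta n)\le2^n\big[O(\ell^{-\infty})\big]^{c\delta n}
\le K^{-2n}.
\end{equation}
This event contributes at most $K^{-n}\le\prod_i\max_a\omega_a(F_i)$ to the
left side of Eq.~(\ref{mix}).

Let $F_i^{[a]}$ be the average of $F_i$, for given bonds, when all large
clusters have color $a$ and the others are colored at random. It depends only
on bonds within distance $k$ of $B_i$. Successive conditioning and the two
consequences give, for each fixed sequence $(a_i)$,
\begin{equation}
\E\prod_iF_i^{[a_i]}\le\big[1+O(\ell^{-\infty})\big]^n
\prod_i\omega_{a_i}(F_i). \label{labels}
\end{equation}

Given the bonds and the colors of the large clusters, different cubes $B_i$
are independent. For $i\notin Z$, exactly one large cluster meets $B_i$; let
$a_i$ be its color. For $i\in Z$, put $a_i=0$, at the price of a factor $K^2$.
The $a_i$ are constant on each connected component of the complement of $Z$ in
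the grid, and there are at most $1+2d|Z|$ components. The sequences that can
occur with $|Z|\le\delta n$ therefore number at most $qe^{n\theta(\delta)}$,
where $\theta(\delta)\to0$ as $\delta\to0$. Summing Eq.~(\ref{labels}) over
them, we find
\begin{equation}
\rho_L\Big(\prod_iF_i\Big)\le\Big\{1+qe^{n\theta(\delta)}K^{2\delta n}
\big[1+O(\ell^{-\infty})\big]^n\Big\}\prod_i\max_a\omega_a(F_i).
\end{equation}
As $\delta$ is arbitrary, this proves hypothesis (3) and Theorem 3(a).

\textbf{Remark}: For the Potts order parameter
$A=[q\delta(s_0,0)-1]/(q-1)$, with $m^*=\omega_0(A)$, one has
$m(f)=m^*(n_0-1)/(q-1)$. Also $c(f)\ge q^{-1}n_0\ln n_0$, and equality is
possible for every $n_0\ge1$. Hence
\begin{equation}
\Phi(m)=\frac1q\,\psi\Big(1+(q-1)\frac{m}{m^*}\Big),\qquad0\le m\le m^*,
\end{equation}
where $\psi$ interpolates $j\ln j$ linearly between the integers.

\section{Application to Quantum Spin Systems}

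Let now $H=H_0+\sum_xv_x$, as in Theorem 3(b). Phase transitions in such
systems go back to Ginibre \cite{Ginibre}. Hypothesis (3) asks for more,
because the $F_i$ are arbitrary operators on large cubes. We first write the
Gibbs state as a mixture of states that factorize over clusters. This step is
related in spirit to the separability theorem of Ref.~\cite{BLMT}, and uses an
operator form of Dobrushin's induction for polymer systems \cite{Dobrushin}.

\subsection{A Positive Decomposition of the Gibbs State}

The operator $e^{\tau H_0}v_xe^{-\tau H_0}$ is supported in a fixed cube
around $x$. Its norm is at most $C\|v\|$ for $|\tau|\le\beta/2$. Expand in a
Dyson series and group overlapping cubes. This gives
\begin{equation}
e^{\beta H_0/2}e^{-\beta H}e^{\beta H_0/2}=\sum_{\{X\}}\prod_XK_X,
\qquad\|K_X\|\le p^{2|X|}, \label{dyson}
\end{equation}
where the sum runs over families of disjoint connected sets. Each $K_X$ is
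self-adjoint, invariant under $G$ and supported in $X$. The number $p$ tends
to zero with $\|v\|$. Indeed, each cube used contributes at most
$e^{C\beta\|v\|}-1$, a number of cubes proportional to $|X|$ is needed, and
there are at most $2^{|X|}$ ways to choose them.

For a set $\xi$ of sites, let $T_\xi$ be the sum in Eq.~(\ref{dyson})
restricted to $X\subset\xi$, with $K_X$ replaced by $p^{-|X|}K_X$. If each
site belongs to $\xi$ independently with probability $p$, the average of
$T_\xi$ is the operator (\ref{dyson}). For small $p$ we claim that
\begin{equation}
0<\tfrac12T_{\xi\setminus x}\le T_\xi\le2T_{\xi\setminus x},\qquad x\in\xi.
\label{positive}
\end{equation}
In fact,
$T_\xi-T_{\xi\setminus x}=\sum_{x\in X\subset\xi}p^{-|X|}K_X\otimes
T_{\xi\setminus X}$. By induction on $|\xi|$, we have
$0<T_{\xi\setminus X}\le2^{|X|}T_{\xi\setminus x}$. The claim follows once
$\sum_{X\ni x}(2p)^{|X|}\le1/2$.

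Thus $e^{-\beta H}$ is an average of the positive operators
$e^{-\beta H_0/2}T_\xi e^{-\beta H_0/2}$. They are diagonal outside $\xi$, and
$T_\xi$ factorizes over the connected components of $\xi$. Consequently
\begin{equation}
\rho_L=\E\,\rho_w ,
\end{equation}
where the classical field $w$ gives each site either a color or, for a site of
$\xi$, a star. The state $\rho_w$ is a product of basis states on the colored
sites and of one density matrix for each cluster of stars.

The weight of $w$ has a factor $e^{-2\beta J}$ for each bond between unequal
colors. It also has a positive factor for each cluster $C$ of stars, which is
at most $(4qp)^{|C|}$ by Eq.~(\ref{positive}). This factor and the density
matrix depend only on $C$ and the adjacent colors. The weights are invariant
under shifts of the colors.

\subsection{Contours}

Call a site irregular unless $w$ is a single color on the cube of side $3$
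around it. A contour is a connected component of irregular sites, in the
maximum norm, together with the values of $w$ on it \cite[Ch.~7]{FV}. The
weight of $w$ is a product over contours. A contour of $j$ sites has weight at
most $\epsilon^j$, where $\epsilon$ is as small as we wish when $\beta J$ is
large and $p$ is small.

Call a contour small if it fits in a cube of side $k$, and large otherwise.
Given the large contours, the small ones, taken modulo color shifts, form a
hard-core gas. This is because a small contour can always be shifted to match
the color around it, and cannot surround a large one.

For small $\epsilon$ the cluster expansion \cite{KP} applies to this gas, and
also to the gas of all finite contours on $\Z^d$. In a ratio of their
probabilities, all clusters of diameter below $k$ cancel. Hence, in a box of
side $O(k^2)$ at distance at least $5k$ from any constraint, the law of the
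contours is within $O(k^{-\infty})$ of the infinite-volume law. Define
$\omega_a=\E\,\rho_w$ from the infinite-volume gas with exterior color $a$.

These states cluster. To see this, condition on the contours that reach
outside a large cube around a local operator. With high probability none of
them comes near the operator or surrounds it, and the preceding estimate
applies. A site has color $a$ with probability above $1/2$, so the plurality
vote of Sec.~\ref{potts} gives hypothesis (2).

For hypothesis (3), take $k=\lfloor\sqrt\ell\rfloor$. Let $\Gamma$ be the
family of large contours on the torus, and $|\Gamma|$ its number of sites.
Removing the large contours can only increase the partition function of the
small ones. A given family therefore has probability at most
$\epsilon^{|\Gamma|}$. Counting connected sets gives
\begin{equation}
\E\,e^{|\Gamma|}\le\exp(Ne^{-k}).
\end{equation}
Let $Z$ be the set of $i$ for which $B_i$ lies within $10k$ of $\Gamma$. Then
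$|\Gamma|\ge k|Z|/2$, so that $K^{2|Z|}\le e^{|\Gamma|}$ for large $\ell$.

Condition on $\Gamma$, or on the exterior color if $\Gamma$ is empty. Each
$B_i$ with $i\notin Z$ then has a definite surrounding color, and $\rho_w$
factorizes over these cubes. Bound the other $F_i$ by $K$, and condition
successively on the small contours near the cubes. We obtain
\begin{equation}
\rho_L\Big(\prod_iF_i\Big)\le\E\big[K^{2|Z|}\big]\,
\big[1+O(\ell^{-\infty})\big]^n\prod_i\max_a\omega_a(F_i).
\end{equation}
Since $Ne^{-k}=n\,O(\ell^{-\infty})$, this proves hypothesis (3) and Theorem
3(b).

\section{Summary and Conclusions}

The principle of least entropy of Ref.~\cite{Xiao}, taken literally, returns
the symmetric Gibbs state. It becomes a correct principle for the order
parameter, in the absence of latent heat, when the entropy is counted per site
and the range of the transformation is sent to infinity after the volume.

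For a broken finite symmetry, under hypotheses (1)--(3), the least excess
entropy per site is $[\Phi(m)+o(1)]/(2R)^d$. It is the cost of the record of
the initial phase that each light cone must keep. The function $\Phi$ depends
on the Hamiltonian only through the order parameters of the pure phases. The
law is unconditional for the classical and quantum models of Theorem 3.

For continuous symmetries we have proved only Proposition 1, and the rate at
which $s_R$ vanishes remains open. Apart from Eq.~(\ref{passive}), our results
do not cover the mean-field BCS Hamiltonian or the continuum Bose gases of
Ref.~\cite{Xiao}.

\appendix

\section{Thermal Oscillators in a Pure Phase \label{osc}}

We justify the replacement of ideal baths used in Sec.~\ref{upper}. The
underlying fact, that fluctuations of a KMS state behave as thermal bosons, is
known from the quantum central limit theorem \cite{GVV}. We need a version
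that also controls the energy.

Let $\omega=\omega_b$. Let $\Omega$ be its GNS vector, and let $\mathcal L$ be
the generator of the dynamics, $\mathcal LX\Omega=[H,X]\Omega$. The spectrum
of $\mathcal L$ is symmetric, and the KMS condition reads
$\|X^\dagger\Omega\|=\|e^{-\beta\mathcal L/2}X\Omega\|$. If $\mathcal L=0$,
then $\omega$ is the trace, which is impossible because $\omega$ is not
invariant under $G$. So the spectrum contains some $\nu>0$, the same for all
$b$.

Smear a suitable operator in time, with a function whose Fourier transform is
supported within $\delta<\nu$ of the frequency $\nu$. We obtain a quasi-local
$c^\dagger$ such that $c^\dagger\Omega\ne0$ and $c\Omega$ have spectral
supports within $\delta$ of $\nu$ and $-\nu$, respectively. Normalize it by
$\omega(cc^\dagger)=\bar n+1$. Then $\omega(c)=\omega(c^2)=0$ and, as
$\delta\to0$,
\begin{equation}
\omega(c^\dagger c)\to\bar n,\qquad
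\|(\mathcal L-\nu)c^\dagger\Omega\|\to0,\qquad
\|(\mathcal L+\nu)c\Omega\|\to0. \label{twopoint}
\end{equation}
Local operators form a core for the derivation $[H,\cdot]$
\cite[Sec.~6.2]{BR}. We can therefore choose a sequence of \emph{local} $c$
with $\omega(c)=0$, along which all the other relations hold in the limit.

Put $\varphi(z)=zc^\dagger-\bar zc$. On $n$ independent copies of the system
define the unitary $W_n(z)=(e^{\varphi(z)/\sqrt n})^{\otimes n}$. Consider
the words $X=W_n(z_1)\cdots W_n(z_s)$ and $Y=W_n(z_{s+1})\cdots W_n(z_t)$. Let
$x$ and $y$ be their one-copy factors, and put $\varphi_i=\varphi(z_i)$.
Taylor expansion and stationarity give, as $n\to\infty$,
\begin{align}
\omega^{\otimes n}(XY)&=\omega(xy)^n\to\mathcal G:=
\exp\Big[\frac12\sum_i\omega(\varphi_i^2)
+\sum_{i<j}\omega(\varphi_i\varphi_j)\Big],\label{clt1}\\
\omega^{\otimes n}(X[H,Y])&=n\,\omega\big((x-1)[H,y]\big)\,\omega(xy)^{n-1}
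\to\mathcal G\sum_{i\le s<j}\omega\big(\varphi_i[H,\varphi_j]\big).
\label{clt2}
\end{align}
The first expression is bounded by $1$, and the second by
$C(\sum_i|z_i|)^2$, uniformly in $n$. The limits obey such bounds uniformly
along the sequence of operators $c$. By Eq.~(\ref{twopoint}) and Wick's
theorem, they converge along that sequence to the corresponding averages for a
thermal oscillator of frequency $\nu$, with Weyl operators $W(z)$.

Each ideal gate permutes finitely many basis vectors. It is therefore
$e^{iD}$, where $D$ is a self-adjoint finite sum of products of matrix units.
Matrix units in the number basis are integrals of Weyl operators against a
Gaussian times a polynomial \cite{CG}. Thus
\begin{equation}
D=\int\hat D(z)\otimes W(z)\,dz,\qquad\hat D(-z)=\hat D(z)^\dagger,\qquad
\int(1+|z|^2)\|\hat D(z)\|\,dz<\infty.
\end{equation}
Here $z$ has one component for each oscillator of the gate, and $\hat D(z)$
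acts on its registers. Replace each $W$ by $W_n$, with separate copies for
different oscillators. The result is again self-adjoint, and defines a unitary
gate.

Let $V$ be the circuit so obtained, and let $H$ denote the Hamiltonian of all
the copies. Take the averages over the copies of $V^\dagger[H,V]$, and of
$V^\dagger QV$ for an operator $Q$ on the readings. On expanding the
exponentials, these become series of integrals of products of the expressions
(\ref{clt1}) and (\ref{clt2}). The bounds above allow dominated convergence,
first as $n\to\infty$ and then along the sequence of $c$. Both averages
converge to those of the ideal circuit. They lie in the finite-dimensional
algebra of the registers, so the convergence is uniform over input states.
This is the required statement.

\end{document}
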